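\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\form}{\mathfrak{q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[P\'olya's conjecture for rotational sectors]
{The averaged Morse index and P\'olya's conjecture for the Neumann Laplacian on rotational sectors}
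\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\'olya conjectured that the leading term in Weyl's law bounds the counting function of the Neumann Laplacian from below at every energy. In three or more dimensions this is known for tiling domains, balls, spherical shells, certain products, and some domains derived from these.

We prove the inequality, in every dimension $d\geq3$ and for all eigenvalues, on every bounded open set that is swept out by rotating a cross-section through a fixed angle, with the two ends left unjoined. The cross-section is an arbitrary bounded open set, and the ends need not be flat. The result covers one half of any solid of revolution, as well as any segment of a circularly bent waveguide.

The main step is a sharp lower bound on the Morse index of the reduced problem, integrated over a continuous angular momentum. For a complete solid of revolution it gives P\'olya's inequality with the rotationally invariant modes counted twice.
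\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $\Omega\subset\R^d$ be bounded and open, and let $\lambda>0$. We write $N(\Omega;\lambda)$ for the Morse index of the form
\begin{equation}\label{eq:form}
  \form[u] := \int_\Omega \big(|\nabla u|^2-\lambda|u|^2\big)\,dx,
  \qquad u\in H^1(\Omega),
\end{equation}
that is, the supremum of the dimensions of the subspaces on which $\form$ is negative definite. When the Neumann Laplacian has discrete spectrum $0=\mu_1\leq\mu_2\leq\cdots$, this is the number of eigenvalues strictly below $\lambda$. The Neumann half of P\'olya's conjecture \cite{Pol54} is the inequality
\begin{equation}\label{eq:Polya}
  N(\Omega;\lambda)\geq L_d\,|\Omega|\,\lambda^{d/2}
  \quad\text{for all }\lambda>0,
  \qquad L_d:=\frac{|B^d|}{(2\pi)^d},
\end{equation}
where $B^d$ is the unit ball. By Weyl's law the constant $L_d$ cannot be increased. P\'olya \cite{Pol61} and Kellner \cite{Kel66} proved \eqref{eq:Polya} for domains that tile $\R^d$. Kr\"oger \cite{Kro92} proved that it holds on every domain after one integration in $\lambda$.

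Eigenvalue interlacing shows why the pointwise statement is harder. Berkolaiko, Cox, Latushkin and Sukhtaiev \cite{BCLS} expressed the spectral shift between two self-adjoint extensions with finite defect numbers as a difference of Duistermaat indices. One of these depends on the position of the Cauchy data space at the given energy, and so the shift oscillates between two fixed integers as $\lambda$ varies. For a partial differential operator there is such an oscillation in every open channel, and the total may be as large as the boundary term in Weyl's law. Integration in $\lambda$ smooths it out.

In this paper we keep $\lambda$ fixed and integrate over a family of quasi-periodic boundary conditions. On a rotational sector each of these conditions is stiffer than the Neumann condition, so the interlacing is one-sided and nothing is lost. The averaged Morse index can then be bounded with exactly the constant in \eqref{eq:Polya}, without any information about the spectrum of the cross-section.

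\subsection{Main results}
Let $d\geq3$ and $n:=d-2$. We use cylindrical coordinates
\[
  x=(r\cos\phi,\ r\sin\phi,\ z),\qquad r>0,\quad z\in\R^n.
\]
A \emph{cross-section} is a nonempty bounded open set $G\subset(0,\infty)\times\R^n$. It may be disconnected or multiply connected, its closure may meet the axis $r=0$, and nothing is assumed about its boundary.

\begin{definition}\label{def:sector}
Let $G$ be a cross-section, let $0<\Phi\leq2\pi$, and let $g\colon G\to\R$ be continuous. The corresponding \emph{rotational sector} is the open set
\begin{equation}\label{eq:sector}
  \Omega:=\big\{(r\cos\phi,\ r\sin\phi,\ z):
  (r,z)\in G,\ \ g(r,z)<\phi<g(r,z)+\Phi\big\}.
\end{equation}
\end{definition}

Thus every circle about the axis either misses $\Omega$ or meets it in an open arc of angle $\Phi$. The two ends of $\Omega$ are flat if $g=0$. In all cases
\begin{equation}\label{eq:volume}
  |\Omega|=\Phi\int_G r\,dr\,dz.
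\end{equation}

\begin{theorem}\label{thm:main}
P\'olya's inequality \eqref{eq:Polya} holds for every rotational sector $\Omega\subset\R^d$. In particular, if the Neumann spectrum of $\Omega$ is discrete, then
\begin{equation}\label{eq:Polya_eig}
  \mu_{k+1}(\Omega)\leq 4\pi^2\left(\frac{k}{|B^d|\,|\Omega|}\right)^{2/d}
  \qquad\text{for all }k\geq1.
\end{equation}
\end{theorem}

Theorem~\ref{thm:main} follows from a statement about the cross-section alone. Let $\cD$ be the space of smooth functions on $(0,\infty)\times\R^n$ that vanish for all sufficiently small $r$. For $\nu\in\R$ define
\begin{equation}\label{eq:qnu}
  \form_\nu[v]:=\int_G\left(|\partial_rv|^2+|\nabla_zv|^2
  +\Big(\frac{\nu^2}{r^2}-\lambda\Big)|v|^2\right)r\,dr\,dz,
  \qquad v\in\cD,
\end{equation}
and let $n_-(\form_\nu)\in\{0,1,\ldots,\infty\}$ be its Morse index. This is the reduced problem with angular momentum $\nu$, which need not be an integer. The index is even in $\nu$ and non-increasing in $|\nu|$.

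\begin{theorem}\label{thm:average}
For every cross-section $G$ and every $\lambda>0$,
\begin{equation}\label{eq:average}
  \frac1{2\pi}\int_{\R}n_-(\form_\nu)\,d\nu
  \ \geq\ L_d\,\lambda^{d/2}\int_G r\,dr\,dz.
\end{equation}
\end{theorem}

For a complete solid of revolution only integer values of $\nu$ are available, and we obtain a weaker conclusion. Let $N_0(\Omega;\lambda)$ denote the Morse index of \eqref{eq:form} on the functions that do not depend on $\phi$.

\begin{theorem}\label{thm:closed}
Let $\Omega\subset\R^d$ be a bounded open set that is invariant under all rotations in $\phi$. Then, for every $\lambda>0$,
\begin{equation}\label{eq:closed}
  N(\Omega;\lambda)+N_0(\Omega;\lambda)\geq L_d\,|\Omega|\,\lambda^{d/2}.
\end{equation}
\end{theorem}

The proof of Theorem~\ref{thm:average} treats the variables in two different ways. In the plane of rotation we extend the kinetic energy from $G$ to the whole space. This only increases the form, and it removes the boundary from the problem. In the remaining $n$ variables we use trial functions with frequencies below $\sqrt\lambda$. The result is a matrix Schr\"odinger operator in the variable $\log r$, with spectral parameter $-\nu^2$. Its potential contains all the geometry and has no definite sign, but the integral of its trace tends to a constant multiple of the volume as the number of trial functions grows. A one-dimensional sum rule requires no other information.

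\subsection{Related results and possible extensions}
In the plane, Tang and Wang have recently proved both halves of P\'olya's conjecture for simply connected domains \cite{TW1,TW2}, with a Lipschitz assumption in the Neumann case. Their method counts the eigenphases of a unitary transport along the boundary curve and is specific to two dimensions. Annuli were treated by Dai and Sun \cite{DS}.

For $d\geq3$, inequality \eqref{eq:Polya} was proved for balls by Filonov, Levitin, Polterovich and Sher \cite{FLPS26} and independently by Li \cite{Li1}, following the work on the disk in \cite{FLPS23}. It was proved for spherical shells in \cite{Li2}. These results rest on a complete separation of variables. Laptev \cite{Lap97} showed that the inequality passes from a domain of dimension at least two to its products with other domains, and He and Wang \cite{HW} proved it for sufficiently thin products. He, Jiang, Lin and Wang \cite{HJLW} obtained it after the removal of sufficiently small holes from such examples. They also treated domains that tile a slab or a set $U\times\R^{k}$ with $k\geq2$ and $\dim U\geq2$.

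The earlier result closest to Theorem~\ref{thm:main} is that of Freitas and Salavessa \cite{FS}. They proved P\'olya's conjecture for families of sufficiently narrow sectors of domains of revolution with analytic boundary, starting from the high-energy asymptotics of the whole domain. For the Neumann problem, Theorem~\ref{thm:main} removes the restrictions on both the angle and the boundary.

The ingredients of our proof are classical, and what is new is the reduction in Section~\ref{sec:reduction} that brings them together. The sum rule in Proposition~\ref{prop:sum} is a consequence of the Zakharov--Faddeev trace formula \cite{ZF}. For scalar potentials it is due to Glaser, Grosse and Martin \cite{GGM} and to Schmincke \cite{Sch}. The matrix trace formulas, and the idea of using them to raise the dimension, are due to Laptev and Weidl \cite{LW}. The logarithmic substitution that turns angular momentum into a spectral parameter is used in \cite{GGM}. Summation over trial functions of bounded frequency is Kr\"oger's method \cite{Kro92}.

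Our results fall short of the full conjecture in two respects, even for rotationally symmetric geometries. They say nothing about the Dirichlet problem, and we have not been able to remove the term $N_0$ from \eqref{eq:closed}. Section~\ref{sec:obstruction} explains why the sum rule alone cannot remove it.

\subsection*{Outline of paper}
In Section~\ref{sec:sum} we prove the one-dimensional sum rule, using a crossing form to keep track of multiplicities. Section~\ref{sec:reduction} compares $\form_\nu$ with a matrix Schr\"odinger operator and computes the trace of its potential. The main theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} contains examples.

\subsection*{Notation and conventions}
Scalar products are linear in the second argument. We write $n_-(\cdot)$ for the Morse index of a Hermitian form or a self-adjoint operator, and $|\cdot|$ for the Lebesgue measure of a set. In Sections~\ref{sec:sum} and~\ref{sec:reduction}, a prime denotes the derivative in $s$ and a dot the derivative in $\nu$.

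\section{Crossing forms and a sum rule}\label{sec:sum}

Throughout this section $W$ is a measurable function on $\R$, with values in the Hermitian $m\times m$ matrices, such that
\begin{equation}\label{eq:W_assumption}
  \|W(s)\|\leq Ce^{2s}\quad\text{for all }s,
  \qquad W(s)=0\quad\text{for }s>s_1,
\end{equation}
for some constants $C$ and $s_1$. No sign condition is imposed. We consider the self-adjoint operator
\[
  H_W:=-\frac{d^2}{ds^2}-W(s)
\]
in $L^2(\R;\C^m)$.

\begin{proposition}\label{prop:sum}
The operator $H_W$ has finitely many negative eigenvalues $-\nu_j^2$, where $\nu_j>0$. If they are repeated according to multiplicity, then
\begin{equation}\label{eq:sum}
  \sum_j\nu_j\ \geq\ \frac14\int_\R\tr W(s)\,ds.
\end{equation}
\end{proposition}

As noted in the introduction, this inequality is essentially known. We include a proof because our potentials are matrix valued, indefinite and in general discontinuous.

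\subsection{The Jost matrix}
For $\re\nu>-1/2$, let $M(\cdot,\nu)$ be the solution of
\begin{equation}\label{eq:Volterra}
  M(s,\nu)=I-\int_{-\infty}^s\frac{1-e^{-2\nu(s-t)}}{2\nu}\,W(t)M(t,\nu)\,dt
\end{equation}
that is bounded on $(-\infty,s_1]$. For $t\leq s\leq s_1$ the scalar kernel has modulus at most $(s_1-t)e^{s_1-t}$, which is integrable against $\|W(t)\|$ by \eqref{eq:W_assumption}. The Volterra iteration therefore converges uniformly, and $M$ is analytic in $\nu$.

The matrix $F(s,\nu):=e^{\nu s}M(s,\nu)$ solves
\begin{equation}\label{eq:ODE}
  -F''-WF=-\nu^2F.
\end{equation}
For $\nu\neq0$ and $s>s_1$, equation \eqref{eq:Volterra} gives
\begin{equation}\label{eq:ab}
  F(s,\nu)=e^{\nu s}a(\nu)+e^{-\nu s}b(\nu),
\end{equation}
where
\[
  a(\nu)=I-\frac1{2\nu}\int_\R W(t)M(t,\nu)\,dt,
  \qquad
  b(\nu)=\frac1{2\nu}\int_\R e^{2\nu t}W(t)M(t,\nu)\,dt.
\]
These matrices are analytic for $\re\nu>-1/2$, apart from a possible pole at $\nu=0$.

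If $\re\nu\geq0$, the kernel in \eqref{eq:Volterra} is bounded by $1/|\nu|$. Hence $M=I+O(|\nu|^{-1})$ uniformly in $s$, and
\begin{equation}\label{eq:det_asymp}
  \det a(\nu)=1-\frac1{2\nu}\int_\R\tr W(s)\,ds+O(|\nu|^{-2})
\end{equation}
as $|\nu|\to\infty$ in the closed right half-plane.

When $\nu^2$ is real, the Wronskian $F^*F'-(F')^*F$ does not depend on $s$. Comparing its limit at $-\infty$ with its value for $s>s_1$, we find
\begin{align}
  a(ik)^*a(ik)-b(ik)^*b(ik)&=I, && k\in\R\setminus\{0\}, \label{eq:flux}\\
  a(\nu)^*b(\nu)-b(\nu)^*a(\nu)&=0, && \nu>0. \label{eq:Lagrangian}
\end{align}
In particular,
\begin{equation}\label{eq:det_lower}
  |\det a(ik)|\geq1,\qquad k\in\R\setminus\{0\}.
\end{equation}

\subsection{Crossings}
Identity \eqref{eq:Lagrangian} says that
\[
  \cM(\nu):=\big\{(a(\nu)\xi,\ b(\nu)\xi):\xi\in\C^m\big\},\qquad\nu>0,
\]
is a path of Lagrangian planes in $\C^m\oplus\C^m$. The negative eigenvalues of $H_W$ correspond to its crossings with the vertical plane $\cV=0\oplus\C^m$. Identity \eqref{eq:crossing} below shows that the crossing forms are definite. It is the counterpart of the monotonicity of the Cauchy data space in \cite[Sec.~4]{BCLS}.

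\begin{lemma}\label{lem:zeros}
Let $\re\nu>0$. Then $\det a(\nu)=0$ if and only if $\nu$ is real and $-\nu^2$ is an eigenvalue of $H_W$. The order of the zero equals the multiplicity of the eigenvalue.
\end{lemma}

\begin{proof}
The vector solutions of \eqref{eq:ODE} that are square integrable at $-\infty$ are the functions $F\xi$ with $\xi\in\C^m$. By \eqref{eq:ab}, such a solution is square integrable at $+\infty$ exactly when $a(\nu)\xi=0$. Thus $\xi\mapsto F\xi$ is an isomorphism from $\ker a(\nu)$ onto $\ker(H_W+\nu^2)$. Since $H_W$ is self-adjoint, these spaces are zero unless $\nu$ is real.

Now let $\nu>0$ and $0\neq\xi\in\ker a(\nu)$, and put $f=F\xi$ and $\dot f=\dot F\xi$. Differentiating \eqref{eq:ODE} in $\nu$, we obtain
\[
  \big(\langle f,\dot f'\rangle-\langle f',\dot f\rangle\big)'=2\nu|f|^2.
\]
The expression in parentheses tends to zero at $-\infty$. For $s>s_1$ we have
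\[
  f=e^{-\nu s}b\xi,\qquad
  \dot f=e^{\nu s}\dot a\xi+e^{-\nu s}(\dot b-sb)\xi,
\]
so its limit at $+\infty$ is $2\nu\langle b\xi,\dot a\xi\rangle$. Therefore
\begin{equation}\label{eq:crossing}
  \langle b\xi,\dot a\xi\rangle=\int_\R|f|^2\,ds>0.
\end{equation}
On the other hand, \eqref{eq:Lagrangian} gives $a^*b\xi=b^*a\xi=0$, so $b\xi$ is orthogonal to $\ran a$. It follows that $\dot a\xi\notin\ran a$.

Choose a basis $\xi_1,\ldots,\xi_m$ of $\C^m$ whose first $l$ vectors span $\ker a(\nu)$. We have just shown that the vectors
\[
  \dot a\xi_1,\ \ldots,\ \dot a\xi_l,\ a\xi_{l+1},\ \ldots,\ a\xi_m
\]
are linearly independent. By multilinearity of the determinant,
$\det a(\nu+\epsilon)=c\,\epsilon^l+O(\epsilon^{l+1})$ with $c\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
The function $\det a$ is meromorphic in a neighborhood of the closed right half-plane and tends to $1$ at infinity in that half-plane. It therefore has finitely many zeros there, and Lemma~\ref{lem:zeros} shows that there are finitely many $\nu_j$. Define
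\[
  h(\nu):=\frac1{\det a(\nu)}\prod_j\frac{\nu-\nu_j}{\nu+\nu_j}.
\]
By Lemma~\ref{lem:zeros}, $h$ is analytic for $\re\nu>0$. By \eqref{eq:det_lower}, it is also analytic at $ik$ for every real $k\neq0$, and $|h(ik)|\leq1$. Since $h$ is meromorphic at $0$ and bounded along the imaginary axis, it has no pole at $0$. As $h\to1$ at infinity, the maximum principle gives $|h|\leq1$ in the right half-plane.

For large positive $\nu$, formula \eqref{eq:det_asymp} yields
\[
  h(\nu)=1+\frac1\nu\bigg(\frac12\int_\R\tr W(s)\,ds-2\sum_j\nu_j\bigg)+O(\nu^{-2}).
\]
The coefficient of $1/\nu$ is real and cannot be positive. This is \eqref{eq:sum}.
\end{proof}

The essential spectrum of $H_W$ is $[0,\infty)$, so $n_-(H_W+\nu^2)$ is the number of $j$ with $\nu_j>|\nu|$. We can therefore write \eqref{eq:sum} as
\begin{equation}\label{eq:sum_index}
  \int_\R n_-(H_W+\nu^2)\,d\nu=2\sum_j\nu_j\ \geq\ \frac12\int_\R\tr W(s)\,ds.
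\end{equation}

\section{Reduction to a matrix Schr\"odinger operator}\label{sec:reduction}

We now fix a cross-section $G$ and an energy $\lambda>0$, and write
\[
  G_r:=\{z\in\R^n:(r,z)\in G\}.
\]
The slices $G_r$ may depend on $r$ in an arbitrarily irregular way. For this reason our trial functions in the variable $z$ will not depend on $r$ or on $G$.

\subsection{Trial functions of bounded frequency}
Let $B:=\{\eta\in\R^n:|\eta|^2<\lambda\}$ and let $\cK\subset L^2(\R^n)$ be the subspace of functions whose Fourier transforms vanish outside $B$. We choose an orthonormal basis $(\varphi_i)_{i\geq1}$ of $L^2(B)$, and obtain an orthonormal basis of $\cK$ by setting
\[
  e_i(z):=(2\pi)^{-n/2}\int_B e^{i\eta\cdot z}\varphi_i(\eta)\,d\eta.
\]
Each $e_i$ is smooth. Parseval's identity in $L^2(B)$ gives, at every point $z$,
\begin{equation}\label{eq:Parseval}
  \sum_{i=1}^\infty|e_i(z)|^2=\frac1{(2\pi)^n}\int_B d\eta,
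  \qquad
  \sum_{i=1}^\infty|\nabla e_i(z)|^2=\frac1{(2\pi)^n}\int_B|\eta|^2\,d\eta.
\end{equation}

For $m\geq1$ define the Hermitian $m\times m$ matrix $W_m(s)$ by
\begin{equation}\label{eq:Wm}
  \big(W_m(s)\big)_{ij}:=e^{2s}\int_{G_{e^s}}
  \big(\lambda\,\overline{e_i}\,e_j-\nabla\overline{e_i}\cdot\nabla e_j\big)\,dz.
\end{equation}
It is measurable in $s$ by Fubini's theorem. It satisfies \eqref{eq:W_assumption} because $G$ is bounded.

\begin{proposition}\label{prop:comparison}
For every $m\geq1$ and $\nu\in\R$,
\begin{equation}\label{eq:comparison}
  n_-(\form_\nu)\ \geq\ n_-(H_{W_m}+\nu^2).
\end{equation}
\end{proposition}

\begin{proof}
Given $y=(y_1,\ldots,y_m)\in C_c^\infty(\R;\C^m)$, set
\[
  w(s,z):=\sum_{i=1}^m y_i(s)e_i(z),
  \qquad
  v(r,z):=w(\log r,z).
\]
Then $v\in\cD$. Substituting $r=e^s$ in \eqref{eq:qnu} and using \eqref{eq:Wm}, we get
\begin{equation}\label{eq:split}
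  \form_\nu[v]
  =\int_\R\int_{G_{e^s}}\big(|\partial_sw|^2+\nu^2|w|^2\big)\,dz\,ds
  -\int_\R\big\langle y(s),W_m(s)y(s)\big\rangle\,ds.
\end{equation}
The first integrand is non-negative, so the first term can only increase when $G_{e^s}$ is replaced by $\R^n$. We leave the second term as it is. Since the $e_i$ are orthonormal in $L^2(\R^n)$, this gives
\begin{equation}\label{eq:form_comparison}
  \form_\nu[v]\leq\int_\R\big(|y'|^2+\nu^2|y|^2-\langle y,W_my\rangle\big)\,ds.
\end{equation}
The right-hand side is the quadratic form of $H_{W_m}+\nu^2$, for which $C_c^\infty(\R;\C^m)$ is a core. It is thus negative definite on a subspace of $C_c^\infty(\R;\C^m)$ of dimension $n_-(H_{W_m}+\nu^2)$. By \eqref{eq:form_comparison}, the map $y\mapsto v$ is injective on this subspace and $\form_\nu$ is negative definite on its image.
\end{proof}

\subsection{The trace of the potential}
The next lemma is where the Weyl constant appears.

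\begin{lemma}\label{lem:trace}
The matrices \eqref{eq:Wm} satisfy
\begin{equation}\label{eq:trace}
  \lim_{m\to\infty}\int_\R\tr W_m(s)\,ds
  =4\pi L_d\,\lambda^{d/2}\int_G r\,dr\,dz.
\end{equation}
\end{lemma}

\begin{proof}
Returning to the variable $r$, we have
\[
  \int_\R\tr W_m(s)\,ds
  =\int_G\bigg(\lambda\sum_{i=1}^m|e_i(z)|^2-\sum_{i=1}^m|\nabla e_i(z)|^2\bigg)\,r\,dr\,dz.
\]
By \eqref{eq:Parseval}, the expression in parentheses is bounded uniformly in $m$ and $z$, and it converges to the constant
\[
  c:=\frac1{(2\pi)^n}\int_B\big(\lambda-|\eta|^2\big)\,d\eta.
\]
By dominated convergence, the limit in \eqref{eq:trace} equals $c\int_Gr\,dr\,dz$.

It remains to compute $c$. The part of the ball of radius $\sqrt\lambda$ in $\R^2\times\R^n$ that lies over $\eta\in B$ is a disk of area $\pi(\lambda-|\eta|^2)$. Hence
\[
  \pi\int_B\big(\lambda-|\eta|^2\big)\,d\eta=|B^d|\,\lambda^{d/2}.
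\]
Since $n=d-2$, it follows that $c=4\pi L_d\lambda^{d/2}$.
\end{proof}

\begin{remark}
Although $\lambda+\Delta$ is non-negative on $\cK$, its localization \eqref{eq:Wm} to a slice is in general indefinite. A function in $\cK$ can have $|\nabla w|^2>\lambda|w|^2$ throughout a small slice, for instance near one of its zeros. It is therefore essential that Proposition~\ref{prop:sum} has no sign condition and that its right-hand side is linear in the potential.
\hfill$\Diamond$
\end{remark}

\section{Proof of main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
We integrate \eqref{eq:comparison} in $\nu$ and apply \eqref{eq:sum_index}. For every $m$ this gives
\[
  \frac1{2\pi}\int_\R n_-(\form_\nu)\,d\nu
  \ \geq\ \frac1{4\pi}\int_\R\tr W_m(s)\,ds.
\]
The left-hand side does not depend on $m$, so \eqref{eq:average} follows from Lemma~\ref{lem:trace}.
\end{proof}

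To pass from the cross-section to the sector, we restrict the Neumann form to functions that are quasi-periodic in $\phi$.

\begin{lemma}\label{lem:Bloch}
Let $\Omega$ be the rotational sector \eqref{eq:sector}. For every $\alpha\in\R$,
\begin{equation}\label{eq:Bloch}
  N(\Omega;\lambda)\ \geq\ \sum_{k\in\Z}n_-\big(\form_{\alpha+2\pi k/\Phi}\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $g$ is continuous, the set of $(r,\phi,z)$ in \eqref{eq:sector} is open. Since $\Phi\leq2\pi$, cylindrical coordinates map it diffeomorphically onto $\Omega$. In particular, $\phi$ is a smooth single-valued function on $\Omega$.

Write $\alpha_k:=\alpha+2\pi k/\Phi$ and consider a finite sum
\[
  u=\sum_k e^{i\alpha_k\phi}\,v_k(r,z),\qquad v_k\in\cD.
\]
The function $u$ and its gradient are bounded on $\Omega$, because $G$ is bounded and the $v_k$ vanish near the axis. Hence $u\in H^1(\Omega)$. At every point of $G$ we have
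\[
  \int_{g}^{g+\Phi}e^{i(\alpha_k-\alpha_l)\phi}\,d\phi=\Phi\,\delta_{kl}.
\]
Using $|\nabla u|^2=|\partial_ru|^2+r^{-2}|\partial_\phi u|^2+|\nabla_zu|^2$ and integrating first in $\phi$, we obtain
\begin{equation}\label{eq:direct_sum}
  \form[u]=\Phi\sum_k\form_{\alpha_k}[v_k].
\end{equation}
For finitely many $k$, let $v_k$ range over a finite-dimensional subspace on which $\form_{\alpha_k}$ is negative definite. By \eqref{eq:direct_sum}, $\form[u]<0$ unless all the $v_k$ vanish. The direct sum of these subspaces is therefore mapped injectively onto a negative subspace for $\form$, which proves \eqref{eq:Bloch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We average \eqref{eq:Bloch} over $0\leq\alpha<2\pi/\Phi$. By Theorem~\ref{thm:average} and \eqref{eq:volume},
\[
  N(\Omega;\lambda)
  \geq\frac\Phi{2\pi}\int_\R n_-(\form_\nu)\,d\nu
  \geq L_d\,\lambda^{d/2}\,\Phi\int_Gr\,dr\,dz
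  =L_d\,|\Omega|\,\lambda^{d/2}.
\]
If the spectrum is discrete and $\mu_{k+1}>0$, we take $\lambda=\mu_{k+1}$. Then $N(\Omega;\lambda)\leq k$, and \eqref{eq:Polya_eig} follows. If $\mu_{k+1}=0$, there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
We may assume that $\Omega$ is nonempty. Let $G$ be the set of $(r,z)$ with $r>0$ and $(r,0,z)\in\Omega$. The axis has measure zero, so $|\Omega|=2\pi\int_Gr\,dr\,dz$.

For $k\in\Z$ and $v\in\cD$, the function $e^{ik\phi}v$ is smooth on $\R^d$. The computation \eqref{eq:direct_sum}, with $\Phi=2\pi$ and $\alpha=0$, therefore gives
\[
  N(\Omega;\lambda)\geq\sum_{k\in\Z}n_-(\form_k),
  \qquad
  N_0(\Omega;\lambda)\geq n_-(\form_0).
\]
Since $n_-(\form_\nu)$ is even in $\nu$ and non-increasing in $|\nu|$, we conclude that
\[
  N(\Omega;\lambda)+N_0(\Omega;\lambda)
  \geq2\sum_{k=0}^\infty n_-(\form_k)
  \geq\int_\R n_-(\form_\nu)\,d\nu.
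\]
Theorem~\ref{thm:average} now yields \eqref{eq:closed}.
\end{proof}

\section{Examples and applications}\label{sec:examples}

We first list some domains covered by Theorem~\ref{thm:main}. We then relate the extra term in Theorem~\ref{thm:closed} to eigenvalue interlacing.

\subsection{Domains satisfying P\'olya's inequality}

\begin{example}[Wedges of solids of revolution]
Take any bounded solid of revolution in $\R^3$ and cut it along two half-planes bounded by the axis. Each of the two parts is a rotational sector with $g=0$. Thus \eqref{eq:Polya} holds for a wedge of any angle in a spheroid, a circular cone or a solid torus. The solid may be non-convex and may contain cavities.

Neumann eigenfunctions on one half of a symmetric domain correspond to even eigenfunctions on the whole domain. The case $\Phi=\pi$ therefore shows that, on every bounded solid of revolution, the modes that are even under reflection in a given plane through the axis account for at least half of the Weyl term, at every energy.
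\end{example}

\begin{example}[Bent waveguides]
Let $U\subset\R\times\R^n$ be a bounded open set, and let $R$ be so large that $G=U+(R,0)$ lies in $\{r>0\}$. The sector with $g=0$ is a tube with cross-section $U$, bent along a circular arc of radius $R$. It satisfies \eqref{eq:Polya} for every such $R$ and every length $R\Phi\leq2\pi R$. There is no restriction on the number or size of the holes in $U$.
\end{example}

\begin{example}[Curved ends]
Let $G=(r_0,r_1)\times(0,h)$ and $g(r,z)=cz$. Then $\Omega\subset\R^3$ is the part of a cylindrical shell between two helicoids, and \eqref{eq:Polya} holds for every rate of twist $c$.
\end{example}

Further examples come from the bracketing argument used in \cite{FLPS23}.

\begin{corollary}
Suppose a rotational sector $\Omega$ contains disjoint open sets $\Omega_1,\ldots,\Omega_p$, each congruent to $\Omega'$, with $|\Omega|=p\,|\Omega'|$. Then $\Omega'$ satisfies \eqref{eq:Polya}.
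\end{corollary}

\begin{proof}
Restriction embeds $H^1(\Omega)$ in $\bigoplus_jH^1(\Omega_j)$ and preserves the form \eqref{eq:form}. Hence
\[
  p\,N(\Omega';\lambda)\geq N(\Omega;\lambda)\geq p\,L_d\,|\Omega'|\,\lambda^{d/2}.\qedhere
\]
\end{proof}

\subsection{Joining the ends}\label{sec:obstruction}
The sector with $g=0$ and $\Phi=2\pi$ is a solid of revolution slit along a half-plane, and it satisfies \eqref{eq:Polya}. Removing the slit replaces Neumann conditions by periodic conditions for the operator $-d^2/d\phi^2$ on $(0,2\pi)$. This is a rank-one change of boundary conditions, and the resulting spectral shift takes only the values $0$ and $1$; compare \cite[Thm.~1.1]{BCLS}. One eigenvalue can thus be lost in each channel, which is the origin of the term $N_0$ in \eqref{eq:closed}.

For a general potential this loss does occur. In the comparison problem, periodic conditions give the count
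\[
  \sum_{k\in\Z}n_-(H_W+k^2)=\sum_j\big(2\lceil\nu_j\rceil-1\big),
\]
and the analogue of \eqref{eq:Polya} would bound it from below by $\frac12\int\tr W\,ds$. For a positive integer $l$, the scalar P\"oschl--Teller potential $W(s)=l(l+1)\cosh^{-2}s$ has $\nu_j=j$ for $j=1,\ldots,l$. It gives equality in \eqref{eq:sum}, whereas
\[
  \sum_j\big(2\lceil\nu_j\rceil-1\big)=l^2=\frac12\int_\R W\,ds-l.
\]
The deficit is exactly the number of channels. Cutting $W$ off at a large value of $s$ brings it into the class \eqref{eq:W_assumption}. This does not increase the count, and it changes the integral by an arbitrarily small amount.

A proof of \eqref{eq:Polya} for complete solids of revolution must therefore use more than the trace of \eqref{eq:Wm}. One possible source of such information is the kinetic energy outside $G$, which was added in passing from \eqref{eq:split} to \eqref{eq:form_comparison}.

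\end{document}
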